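# A short proof of the adiabatic limit for the thermal massive sine-Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahns, Pinamonti and Rejzner proved that the equilibrium correlation functions of the massive sine-Gordon model with $a^2\hbar<4\pi$ converge when the spatial cutoff is removed. Their proof is a cluster expansion and needs a large mass. We give a short proof based on Gaussian concentration and one Hilbert–Schmidt operator. It works for every positive mass, every positive temperature and every real coupling, and it gives an exponential rate. The same concentration lemma also yields their convergence theorem for the Lorentzian $S$-matrix, with a better exponent.

## 1. Results and earlier work

### 1.1 The problem

Fix a mass $m>0$, an inverse temperature $0<\beta<\infty$ and the interaction $\lambda\cos(a\varphi)$. Put
$$b=a\sqrt\hbar,\qquad z=\lambda/\hbar\in\mathbb R,\qquad \alpha=b^2/4\pi,$$
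and assume throughout that $\alpha<1$. Write $\xi=(u,x)$ for points of the cylinder $\mathbb X=(\mathbb R/\beta\mathbb Z)\times\mathbb R$. The free thermal two-point function at imaginary time is
$$
C(u,x)=\frac1{4\pi}\int_{\mathbb R}\frac{e^{-uE_p}+e^{-(\beta-u)E_p}}{E_p(1-e^{-\beta E_p})}\,e^{ipx}\,dp
=\frac1\beta\sum_{k\in\mathbb Z}\frac{e^{-\omega_k|x|}}{2\omega_k}\cos\frac{2\pi ku}{\beta},
\tag{1}
$$
where $E_p=\sqrt{m^2+p^2}$ and $\omega_k=\sqrt{m^2+(2\pi k/\beta)^2}$. The integral is used for $0<u<\beta$ and the sum for $x\ne0$. They agree because both have Fourier transform $(p^2+\omega_k^2)^{-1}$ on $\mathbb X$.

For a kernel $K$ and signs $\sigma\in\{\pm1\}^n$, set
$$B_K(\sigma,\xi)=\exp\Big(-b^2\sum_{i<j}\sigma_i\sigma_jK(\xi_i-\xi_j)\Big).$$
For a compactly supported cutoff $h:\mathbb R\to[0,1]$ and a bounded source $\theta:\mathbb X\to\mathbb C$, both measurable, define
$$
Z_h(\theta)=\sum_{n\ge0}\frac{(z/2)^n}{n!}\sum_{\sigma\in\{\pm1\}^n}\int_{\mathbb X^n}B_C(\sigma,\xi)\prod_{i=1}^n h(x_i)e^{\sigma_i\theta(\xi_i)}\,d\xi_i .
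\tag{2}
$$

The generating functional of the cutoff equilibrium state in [BPR, §3.4] is $Z_h(\theta)/Z_h(0)$, with
$$
\theta(u,x)=-a\hbar\int\psi(y)\,C(u,y-x)\,dy+ia\hbar\int\psi'(y)\,\partial_uC(u,y-x)\,dy .
\tag{3}
$$
Here $0<u<\beta$, and $\psi,\psi'\in C_c^\infty(\mathbb R)$ smear the time-zero field and its momentum. In [BPR] the variables $u_i$ are ordered, which by symmetry is equivalent to the factor $1/n!$ in (2).

The main theorem of [BPR], Theorem 5.3, states that this ratio converges when $h$ is the indicator of an interval increasing to $\mathbb R$.

The sources (3) satisfy
$$\|\theta\|_*:=\sup_{u,x} e^{m|x|}|\theta(u,x)|<\infty .$$
Indeed, by the integral in (1), the spatial Fourier transforms of $C$ and $\partial_uC$ are bounded uniformly in $u$. Hence $|\theta|\le c(\|\hat\psi\|_1+\|\hat\psi'\|_1)$. The sum in (1) gives $|C|+|\partial_uC|\le ce^{-m|x|}$ for $|x|\ge1$, which yields the decay.

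### 1.2 Statement

**Theorem 1.** *Let $m>0$, $0<\beta<\infty$, $z\in\mathbb R$ and $\alpha<1$. The series (2) converges absolutely, and $Z_h(0)>0$. There are $\delta>0$ and a functional $G$ on $\{\|\theta\|_*<\infty\}$ such that, for any fixed $A,L\ge0$,*
$$\frac{Z_h(\theta)}{Z_h(0)}=G(\theta)+O(e^{-\delta R})\qquad(R\to\infty),$$
*uniformly over all $\theta$ with $\|\theta\|_*\le A$ and all cutoffs with*
$$1_{[-R_-,R_+]}\le h\le 1_{[-R_--L,\,R_++L]},\qquad R_\pm\ge R .$$

The case $L=0$ with $\theta$ as in (3) is [BPR, Theorem 5.3].

The functions $t\mapsto Z_h(t_1\theta_1+\dots+t_n\theta_n)/Z_h(0)$ are entire on $\mathbb C^n$, and Theorem 1 says that they converge locally uniformly. By Cauchy's formula, all correlation functions therefore converge at the same rate. Translating $h$ and $\theta$ together shows that the limit is invariant under spatial translations.

### 1.3 Earlier work and what is new

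The proof in [BPR] adapts the cluster expansion of Glimm–Jaffe–Spencer [GJS] and Fröhlich–Seiler [FS]. It uses Dirichlet decoupling, Wiener-integral bounds, estimates on sums over partitions, conditioning, inverse conditioning and Cauchy determinants. It takes $m$ sufficiently large.

Several related Euclidean results are known. Fröhlich [F] proved stability for $\alpha<1$. Fröhlich and Park [FP] obtained thermodynamic limits of charged gases from correlation inequalities, which require a nonnegative activity. Stochastic control gives a unique infinite-volume limit on the plane at small coupling [B, GM].

We borrow two main ideas.

* **Treating space as the evolution variable at positive temperature.** This is due to Høegh-Krohn [HK], for polynomial and exponential interactions. Gérard and Jäkel [GJ] give a detailed treatment of the polynomial case. See also [GGV] for the sinh-Gordon model and [Li] for transfer operators with positive kernels.
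* **Viewing the regularized cosine as a martingale.** This is the approach of Lacoin, Rhodes and Vargas [LRV].

The contribution here is the proof, together with the removal of the mass restriction from the theorem of [BPR]. We cut off only the frequencies $k$ in (1). This makes the interaction a martingale with sub-Gaussian increments and also preserves the Markov property in $x$. After that, the only size estimates we need are fourth moments on slabs of bounded length. The field and momentum sources together form one summable perturbation of a transfer operator.

None of the tools from [BPR] listed above is used. We also need no correlation inequality, stochastic calculus or interacting Hamiltonian. In particular, we avoid the self-adjointness theory and the time-dependent heat equation used in [GJ].

Besides martingale convergence, the zero–one law and the spectral theorem for compact operators, we use only the following standard fact.

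**Gaussian concentration.** *Let $Y$ be a centred Gaussian vector with covariance operator $Q$ in a separable real Hilbert space. If $F$ is real and $\ell$-Lipschitz, then*
$$\mathbb E\,e^{F(Y)-\mathbb EF(Y)}\le e^{\ell^2\|Q\|/2}.\tag{4}$$

In finite dimensions this is [BLM, Theorem 5.5]. The general case follows by finite-rank projection and Fatou's lemma.

Sections 2–4 prove Theorem 1. In those sections we rescale lengths so that $m=1$. Constants $c$ may change from line to line and depend only on $\beta,b,z,A,L$. Section 5 treats the $S$-matrix and is not needed for Theorem 1.

## 2. The ultraviolet bound

Let $D$ be a bounded interval of $\mathbb R$ or a bounded slab of $\mathbb X$. Let $\phi_0,\phi_1,\dots$ be independent, continuous, centred real Gaussian fields on $D$, each of constant variance. Let $Q_j$ be the covariance operator of $\phi_j$ on $L^2(D)$. Put $\Phi_j=\phi_0+\dots+\phi_j$ and $s_j=\operatorname{Var}\Phi_j(\xi)$. For complex $w\in L^2(D)$, define
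$$M_j^\pm(w)=e^{s_j/2}\int_D w\,e^{\pm i\Phi_j}.$$

**Lemma 2.** *The sequence $M_j^\pm(w)$ is a martingale. If $\kappa:=\sum_j e^{s_j}\|Q_j\|<\infty$, then*
$$\mathbb E\,e^{|M_j^\pm(w)|}\le4\exp\big(2\|w\|_1+\kappa\|w\|_2^2\big).\tag{5}$$

*Proof.* Write $M_j=M_j^\pm(w)$, and set $M_{-1}=\int w$ and $s_{-1}=0$. The martingale property follows from independence and $\mathbb E e^{\pm i\phi_j(\xi)}=e^{-(s_j-s_{j-1})/2}$.

Fix $\phi_0,\dots,\phi_{j-1}$. By $|e^{is}-e^{it}|\le|s-t|$ and Cauchy–Schwarz, $M_j$ is a Lipschitz function of $\phi_j\in L^2(D)$ with constant $e^{s_j/2}\|w\|_2$. So (4) gives
$$\mathbb E\big[e^{\operatorname{Re}(M_j-M_{j-1})}\,\big|\,\phi_0,\dots,\phi_{j-1}\big]\le\exp\big(\tfrac12e^{s_j}\|Q_j\|\,\|w\|_2^2\big).$$
Iterating, $\mathbb Ee^{\operatorname{Re}M_j}\le\exp(\|w\|_1+\frac\kappa2\|w\|_2^2)$. Apply this to the four functions $\sqrt2\,i^kw$, $k=0,1,2,3$, and use $|M|\le\max_k\operatorname{Re}(\sqrt2\,i^kM)$. ∎

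If $\Phi_j$ has covariance $b^2K(\xi-\xi')$, the formula for the Gaussian characteristic function gives
$$\mathbb E\prod_{i=1}^nM_j^{\sigma_i}(w_i)=\int_{D^n}B_K(\sigma,\xi)\prod_{i=1}^nw_i(\xi_i)\,d\xi_i.\tag{6}$$

### The field on the cylinder

Let $X_k$, $k\in\mathbb Z$, be independent stationary Ornstein–Uhlenbeck processes with
$$\mathbb EX_k(x)X_k(y)=e^{-\omega_k|x-y|}.$$
Then $X=(X_k)_k$ is a stationary Markov process whose law is invariant under reflection of $x$. Each $X(x)$ has law $\nu$, the standard Gaussian product measure on $\mathbb R^{\mathbb Z}$.

Take the real Fourier basis of the circle: $e_0=\beta^{-1/2}$ and, for $k\geq1$,
$$e_k=\sqrt{2/\beta}\cos(2\pi ku/\beta),\qquad e_{-k}=\sqrt{2/\beta}\sin(2\pi ku/\beta).$$
Put
$$\Phi_j(u,x)=b\sum_{|k|<2^j}\frac{e_k(u)X_k(x)}{\sqrt{2\omega_k}}.$$
Its covariance is $b^2C_j$, where $C_j$ is the sum in (1) restricted to $|k|<2^j$. Since $\omega_k\ge2\pi|k|/\beta$,
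$$s_j\le\frac{b^2}{2\beta}+2\alpha\sum_{1\le k<2^j}\frac1k,\qquad\text{so}\qquad e^{s_j}\le c\,4^{\alpha j}.$$

The operator $Q_j$ is the compression to $D$ of the Fourier multiplier $b^2/(p^2+\omega_k^2)$ on the modes $2^{j-1}\le|k|<2^j$ (on $k=0$ if $j=0$). Thus $\|Q_j\|\le c\,4^{-j}$, and
$$\kappa\le c\sum_j4^{(\alpha-1)j}<\infty,$$
uniformly in $D$.

By Lemma 2, $M_j^\pm(w)$ converges almost surely and in every $L^p$, $p<\infty$. The limit $M^\pm(w)$ is linear in $w$ and satisfies (5), by Fatou's lemma. If $w$ vanishes for $x$ outside an interval $I$, then $M^\pm(w)$ depends only on $(X(x))_{x\in I}$. Define
$$V(h,\theta)=\frac z2\big(M^+(he^{\theta})+M^-(he^{-\theta})\big).$$
This is additive in $h$, and it is real when $\theta=0$.

**Lemma 3.** *The series (2) converges absolutely, and $Z_h(\theta)=\mathbb Ee^{V(h,\theta)}$. In particular $Z_h(0)>0$. If $h$ is supported in an interval of length at most $L+1$, over which $|\theta|\le\varepsilon\le A$, then*
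$$\|e^{\pm V(h,\theta)}\|_4\le c,\qquad \|e^{V(h,\theta)}-e^{V(h,0)}\|_4\le c\,\varepsilon.\tag{7}$$

*Proof.* We let $j\to\infty$ in (6) with $K=C_j$ and bounded $w_i$. The left side converges, and $B_{C_j}\to B_C$ almost everywhere.

Choose $p>1$ with $p\alpha<1$. Raising $B_{C_j}$ to the power $p$ replaces $b^2$ by $pb^2$. Hence (5) and (6), applied with that parameter, bound $\int_{D^n}B_{C_j}^p$ uniformly in $j$. So the $B_{C_j}$ are uniformly integrable, and (6) holds for $M^\pm$ with $K=C$.

The $n$th term of (2) is therefore $\mathbb EV(h,\theta)^n/n!$. Since $\mathbb Ee^{|V(h,\theta)|}<\infty$ by (5), the series converges absolutely to $\mathbb Ee^{V(h,\theta)}$.

For (7) we may assume $\varepsilon>0$. Write $V(h,\theta)-V(h,0)=\varepsilon W$, where
$$W=\frac z2\sum_\pm M^\pm\big(h(e^{\pm\theta}-1)/\varepsilon\big).$$
The weights in $W$, $V(h,\theta)$ and $V(h,0)$ are bounded by $e^A$ and supported in a set of area at most $\beta(L+1)$. By (5), each exponential moment of these three variables is bounded by a constant. Now use $|e^s-e^t|\le|s-t|e^{|s|+|t|}$ and Hölder's inequality. ∎

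## 3. The transfer operator

For a random variable $F\in L^4$, define an operator $T[F]$ on $L^2(\nu)$ by
$$(T[F]g)(X(0))=\mathbb E\big[F\,g(X(1))\,\big|\,X(0)\big].$$
We use the bilinear pairing $\langle f,g\rangle=\int fg\,d\nu$.

**Lemma 4.** *The operator $T[F]$ is Hilbert–Schmidt, with $\|T[F]\|_{\rm HS}\le c\|F\|_4$. If $F>0$, its kernel is positive almost everywhere.*

*Proof.* We follow Kakutani's classical argument for product measures. The pair $(X_k(0),X_k(1))$ has correlation $r_k=e^{-\omega_k}\le e^{-1}<\frac12$. Its density with respect to two independent standard Gaussians is
$$\rho_k(s,t)=(1-r_k^2)^{-1/2}\exp\frac{2r_kst-r_k^2(s^2+t^2)}{2(1-r_k^2)}.$$
A Gaussian integral gives
$$\|\rho_k\|_3^3=(1-r_k^2)^{-1}(1-4r_k^2)^{-1/2}.$$
Because $\beta<\infty$, we have $\sum_k r_k^2<\infty$. The products $\prod_{|k|\le n}\rho_k$ therefore form a martingale bounded in $L^3(\nu\otimes\nu)$. Its limit $\rho\in L^3$ is the density of $(X(0),X(1))$. Every factor is positive, so $\{\rho>0\}$ is a tail event. It has positive measure, and hence full measure.

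The kernel of $T[F]$ is $\rho(s,t)\,\mathbb E[F\mid X(0)=s,X(1)=t]$. It is positive if $F>0$. By Jensen and Cauchy–Schwarz,
$$\|T[F]\|_{\rm HS}^2\le\mathbb E\big[\rho(X(0),X(1))\,|F|^2\big]\le\|\rho\|_3^{3/2}\|F\|_4^2 .\qquad∎$$

Let $F_0=e^{V(1_{[0,1]},0)}$, $\tau=\|T[F_0]\|>0$ and $T=T[F_0]/\tau$. The operator $T$ is compact, has norm one and has a positive kernel. It is self-adjoint because the reflection $x\mapsto1-x$ preserves both $F_0$ and the law of $X$. The next lemma is the Perron–Frobenius–Jentzsch theorem in this setting.

**Lemma 5.** *There are a unit vector $\Omega>0$ with $T\Omega=\Omega$ and a number $\gamma>0$ such that*
$$\|T^n-P\|\le e^{-\gamma n},\qquad P:=\Omega\,\langle\Omega,\cdot\,\rangle .$$

*Proof.* Since $T$ is compact and self-adjoint, it has an eigenvalue $\pm1$. Let $f=f_+-f_-$ be any real unit eigenvector for such an eigenvalue. Put
$$d=\langle f_+,Tf_+\rangle+\langle f_-,Tf_-\rangle>0,\qquad d'=2\langle f_+,Tf_-\rangle\ge0 .$$
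Then
$$1=|d-d'|\le d+d'=\langle|f|,T|f|\rangle\le1,$$
so $d'=0$. As the kernel is positive, $f$ has one sign. The eigenvalue is therefore $+1$, and $|f|=T|f|>0$.

Two strictly positive functions cannot be orthogonal, so this eigenvalue is simple. Take $\Omega=|f|$. By compactness, $T$ has norm less than one on $\Omega^\perp$. ∎

## 4. Proof of Theorem 1

Let $l=\lfloor R_-\rfloor$ and $r=\lfloor R_+\rfloor$. Up to a null set,
$$h=h_-+\sum_{j=-l}^{r-1}1_{[j,j+1]}+h_+,$$
with $h_-$ supported in $[-l-L-1,-l]$ and $h_+$ supported in $[r,r+L+1]$. Define operators $T_j$ on $L^2(\nu)$ and vectors $f_\theta,g_\theta\in L^2(\nu)$ by
$$
\begin{aligned}
(T_jg)(X(j))&=\tau^{-1}\,\mathbb E\big[e^{V(1_{[j,j+1]},\theta)}g(X(j+1))\,\big|\,X(j)\big],\\
f_\theta(X(-l))&=\mathbb E\big[e^{V(h_-,\theta)}\,\big|\,X(-l)\big],\\
g_\theta(X(r))&=\mathbb E\big[e^{V(h_+,\theta)}\,\big|\,X(r)\big].
\end{aligned}
$$
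Lemma 3 and the Markov property, applied successively at $r,r-1,\dots,-l$, give
$$\tau^{-l-r}Z_h(\theta)=\langle f_\theta,\Pi_{l,r}\,g_\theta\rangle,\qquad \Pi_{l,r}:=T_{-l}\cdots T_{r-1}.\tag{8}$$

**The product.** By stationarity, $T_j=T$ when $\theta=0$. Since $|\theta|\le Ae^{-|x|}$, estimate (7) and Lemma 4 give
$$\|T_j-T\|\le ce^{-|j|}.$$
Any product of copies of $T$ and of $T_j$'s with distinct indices thus has norm at most $\prod_{j\in\mathbb Z}(1+ce^{-|j|})\le c$.

Let $1\le k\le\min(l,r)$. Replacing the factors with $j<-k$ or $j\ge k$ by $T$, one at a time, we get
$$\|\Pi_{l,r}-T^{l-k}\,\Pi_{k,k}\,T^{r-k}\|\le ce^{-k}.\tag{9}$$
Put $G_k=\langle\Omega,\Pi_{k,k}\Omega\rangle$. Taking $l=r=k'$ in (9) gives $|G_{k'}-G_k|\le ce^{-k}$ for $k'\ge k$. So $G_k$ converges to a number $G(\theta)$ that does not depend on $h$. Moreover $|G(\theta)|\le c$ and $G(0)=1$.

Now take $k=\lfloor R/2\rfloor$ in (9), and use Lemma 5 together with $P\,\Pi_{k,k}P=G_kP$. This gives
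$$\|\Pi_{l,r}-G(\theta)P\|\le ce^{-\delta R},\qquad\delta=\tfrac12\min(1,\gamma).\tag{10}$$

**The two ends.** By (7),
$$\|f_0\|_2+\|g_0\|_2\le c,\qquad\|f_\theta-f_0\|_2+\|g_\theta-g_0\|_2\le ce^{-R}.\tag{11}$$
For the real variable $V=V(h_+,0)$, Cauchy–Schwarz gives
$$0<\Big(\int\Omega\,d\nu\Big)^2\le\mathbb E\big[\Omega(X(r))e^{V}\big]\;\mathbb E\big[\Omega(X(r))e^{-V}\big]\le\langle\Omega,g_0\rangle\,\|e^{-V}\|_2 .$$
The same argument applies to $f_0$. By (7), therefore,
$$d_h:=\langle f_0,\Omega\rangle\langle\Omega,g_0\rangle\ge1/c .$$

**Conclusion.** Inserting (10) and (11) into (8), once for $\theta$ and once for the zero source, we obtain
$$\frac{Z_h(\theta)}{Z_h(0)}=\frac{G(\theta)\,d_h+O(e^{-\delta R})}{d_h+O(e^{-\delta R})}=G(\theta)+O(e^{-\delta R}).$$
All constants are uniform over the stated classes of $h$ and $\theta$. ∎

## 5. The Lorentzian $S$-matrix

The other principal result of [BPR], Theorem 2.8, concerns the series $S=\sum_nS_n$ on two-dimensional Minkowski space, where
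$$S_n(\varphi)=\frac{(iz/2)^n}{n!}\sum_{\sigma\in\{\pm1\}^n}\int_{(\mathbb R^2)^n}B_{\Delta_F}(\sigma,y)\prod_{j=1}^ng(y_j)e^{ia\sigma_j\varphi(y_j)}\,dy_j .$$
Here $\Delta_F$ is the Feynman propagator of mass $m$, and $\varphi$ is a real field configuration.

**Theorem 6.** *Let $|g|\le1$ be measurable and supported in a union $U$ of $N$ unit lattice squares. There is $c=c(m,b)$ such that*
$$\sup_\varphi|S_n(\varphi)|\le\frac{(c|z|N)^n}{(n!)^{1-\alpha}}.$$
*In particular, the series converges absolutely and uniformly in $\varphi$, for every coupling.*

The bound in [BPR] has the same form, with any exponent $1/p\in(\alpha,1]$ in place of $\alpha$.

*Proof.* In this proof, constants depend only on $m$ and $b$. We have $|B_{\Delta_F}|=B_H$, where
$$H(t,x)=\operatorname{Re}\Delta_F(t,x)=\int_{\mathbb R}\frac{\cos(E_pt-px)}{4\pi E_p}\,dp.$$
Since $n^n\le e^nn!$, it suffices to prove, for all $n\ge1$ and all $\sigma$, that
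$$\int_{U^n}B_H(\sigma,y)\,dy\le(cNn^\alpha)^n.\tag{12}$$

Use the null coordinates $u=m(t-x)/2$ and $v=m(t+x)/2$, and substitute $k=(E_p+p)/m$. Off the light cone, $H$ is the pointwise limit as $\Lambda\to\infty$ of the smooth positive-definite functions
$$H_\Lambda(u,v)=\frac1{4\pi}\int_{1/\Lambda}^\Lambda\cos(ku+v/k)\,\frac{dk}k.$$

**One square.** By translation invariance, consider $\square=[0,1]^2$, on which $u,v\in D:=[-m,m]$. Take $\Lambda=2^{J+1}n$ with an integer $J\ge0$. Then
$$\log B_{H_\Lambda}=\frac\alpha2\int_{1/\Lambda}^\Lambda\Big(n-\Big|\sum_{j=1}^n\sigma_je^{i(ku_j+v_j/k)}\Big|^2\Big)\frac{dk}k .$$
Split the integral into three ranges.

* The range $1/n\le k\le n$ contributes at most $\alpha n\log n$.
* For $k>n$, deleting the phases $v_j/k$ changes the squared modulus by at most $2mn^2/k$. This changes $\log B_{H_\Lambda}$ by at most $\alpha mn$.
* For $k<1/n$, substitute $k\mapsto1/k$ and delete the phases $u_j/k$, at the same cost.

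Hence
$$B_{H_\Lambda}(\sigma,y)\le e^{2mn}n^{\alpha n}B_\Gamma(\sigma,u)B_\Gamma(\sigma,v),\qquad\Gamma(u)=\frac1{4\pi}\int_n^\Lambda\cos(ku)\,\frac{dk}k .$$

Apply Lemma 2 on $D$ to fields $\phi_j$ with covariance $\alpha\int_{2^jn}^{2^{j+1}n}\cos(k(u-u'))\,dk/k$. Then $\Phi_J$ has covariance $b^2\Gamma$. Also $e^{s_j}=2^{\alpha(j+1)}$, and the Fourier transform gives $\|Q_j\|\le\pi\alpha/(2^jn)$. So $\kappa\le c/n$. By (6) and (5),
$$\int_{D^n}B_\Gamma\le\mathbb E|M_J^+(1)|^n\le\mathbb Ee^{n|M_J^+(1)|}\le4e^{4mn+2m\kappa n^2}\le c^n .$$
Therefore, for all $n$, $\sigma$ and $J$,
$$\int_{\square^n}B_{H_\Lambda}(\sigma,y)\,dy\le(cn^\alpha)^n .\tag{13}$$

**Many squares.** Now take $\Lambda=2^{J+1}(2n)$. Let $\Phi$ be a centred Gaussian field with covariance $b^2H_\Lambda$. For a bounded measurable set $E$, put
$$M(E)=e^{b^2H_\Lambda(0)/2}\int_Ee^{i\Phi}.$$
As in (6), $\mathbb E|M(\square)|^{2n}$ is an integral of the form (13) with $2n$ points. So $\|M(\square)\|_{2n}\le cn^\alpha$. The same moment formula and the triangle inequality give
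$$\int_{U^n}B_{H_\Lambda}\le\mathbb E|M(U)|^n\le\Big(\sum_{\square\subset U}\|M(\square)\|_{2n}\Big)^n\le(cNn^\alpha)^n.$$
Let $J\to\infty$. Fatou's lemma gives (12). ∎
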